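\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}

\title[Stable cycles under partial selfing]{Stable cycles in the one-locus selection model with partial selfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an infinite diploid population under constant viability selection at one locus. A fraction $\s$ of the offspring is produced by self-fertilisation and the rest by random mating. For $\s=0$ and $\s=1$ every trajectory converges to an equilibrium. We prove that this fails for every $\s$ in between. With four or more alleles there are open sets of viabilities, arbitrarily close to neutrality, for which the system has an attracting invariant closed curve, all equilibria are unstable, and almost no trajectory converges. With three alleles, a stable fully polymorphic equilibrium can coexist with a second one and with a stable boundary equilibrium. With two alleles we prove convergence for all positive viabilities.
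\end{abstract}

\maketitle

\section{Introduction}

The theory of \emph{viability selection} at one locus in a randomly mating population is essentially complete. Mean fitness increases from one generation to the next. An isolated equilibrium that contains all alleles is the only such equilibrium, and if it is stable then it attracts every population that contains all alleles \cite{Kin}. Finally, every trajectory converges, whatever the viabilities and the number of alleles \cite{LA,Lyu}.

Many plants do not mate at random, but produce part of their seed by self-fertilisation \cite{GKE}. The corresponding \emph{partial selfing}, or mixed mating, model has been studied since the 1950s \cite{Hay,WJ,Wei,KO}. A basic question about it is whether the classical theory survives, and in particular whether constant selection at one locus must still lead to an equilibrium. We show that the answer is no, for every selfing rate strictly between $0$ and $1$.

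\subsection{The model}
There are $n=m+1$ alleles, labelled $0,\dots,m$, and generations do not overlap. The parameters are the selfing rate $\s$ and a symmetric matrix of viabilities $w_{ij}>0$. The state is the matrix of ordered genotype frequencies among zygotes. It belongs to the simplex
\[
\Delta=\Big\{P:\ P_{ij}=P_{ji}\ge0,\ \sum_{i,j}P_{ij}=1\Big\}.
\]
The allele frequencies are $p_i=\sum_jP_{ij}$ and the mean fitness is $\bar w=\sum_{i,j}w_{ij}P_{ij}$. After selection, the genotype and allele frequencies are
\begin{equation}\label{sel}
P^*_{ij}=\frac{w_{ij}P_{ij}}{\bar w},\qquad p_i'=\sum_jP^*_{ij}.
\end{equation}
By Mendel's rules, the next generation $P'=T(P)$ is
\begin{equation}\label{T}
P'_{ij}=(1-\s)p_i'p_j'+\frac\s2\big(P^*_{ij}+\delta_{ij}p_i'\big).
\end{equation}
Its allele frequencies are the $p_i'$.

\subsection{Previous works}
The case $\s=0$ was recalled above. For $\s=1$, the map $T$ is the normalisation of a triangular linear map with positive diagonal, so again every trajectory converges.

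For $0<\s<1$, most results concern two alleles. The equilibria were studied in \cite{Hay,WJ,KO}. The closest work to ours is that of Rocheleau and Lessard \cite{RL}. They prove that there is at most one polymorphic equilibrium, determine the local stability of all equilibria, and obtain global convergence for some sets of viabilities. For more alleles, Weir \cite{Wei} studied the equilibrium equations, and the initial spread of a rare allele under weak selection is treated in \cite{LR}. To our knowledge, neither convergence nor the uniqueness of an isolated fully polymorphic equilibrium has been decided for $n\ge3$.

The usual approximation suggests that both should hold. Under weak selection one replaces $P$ by the genotype frequencies with constant inbreeding coefficient $f=\s/(2-\s)$. The allele frequencies then follow a gradient flow with the quadratic potential
\begin{equation}\label{wright}
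f\sum_iw_{ii}p_i+\frac{1-f}2\sum_{i,j}w_{ij}p_ip_j .
\end{equation}

Cycles under constant selection are known when another force is added, such as recombination between several loci \cite{Aki,Has,Hap} or mutation \cite{Hof}. Selfing differs from these forces: it involves only one locus, and by itself it changes no allele frequency.

\subsection{Goal of the paper}
We show that the error in \eqref{wright} is not a gradient, and that it can determine the long-time behaviour. We place several rare alleles exactly at the threshold of invading a resident allele. The resident equilibrium is then non-hyperbolic, and the rare alleles obey a Lotka--Volterra system. Its interaction matrix is an arbitrary small symmetric matrix plus an explicit term of rank one, which vanishes for $\s\in\{0,1\}$. That term is enough to produce a stable cycle among three rare alleles.

Several of the tools come from earlier work. The idea of tuning the gradient part of a genetic model so that a small non-gradient part creates cycles is due to Akin \cite{Aki}, see also \cite{Hof}. Slow invariant manifolds for selection models in discrete time are used in \cite{NHB}. The reduction to a quadratic flow at a boundary equilibrium with several neutral directions is used for recessive alleles in \cite{BCN}. Limit cycles in three-species competition are well known \cite{Zee,HS}, but we need one inside a constrained family, and we construct it directly.

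Section \ref{sec-setup} describes the equilibria and the limit of rare alleles. Section \ref{sec-results} states the results and outlines the argument. The proofs are in Section \ref{sec-proof}, and Section \ref{sec-disc} discusses their scope.

\medskip
\noindent\textbf{Notation.} From now on $0<\s<1$ is fixed. A state is \emph{fully polymorphic} if all $p_i>0$. An equilibrium is \emph{linearly stable}, resp.\ \emph{linearly unstable}, if the spectral radius of $DT$ there is less, resp.\ greater, than $1$. The \emph{neutral matrix} is $w_{ij}\equiv1$.

\section{Model setup}\label{sec-setup}

Except in Theorem \ref{thm-two} and its proof, we work under the following assumption.
\begin{itemize}
\item[\textbf{(A)}] $|w_{ij}-1|\le\frac14$ for all $i,j$.
\end{itemize}

\subsection{Equilibria and invasion}
For a probability vector $p$ and $\lambda\ge\frac34$, let
\begin{align}
W_{ij}(\lambda)&=\Big(1-\frac{\s w_{ij}}{2\lambda}\Big)^{-1},\qquad
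K_{ij}(p,\lambda)=W_{ij}(\lambda)\Big((1-\s)p_j+\frac\s2\delta_{ij}\Big),\\
F_i(p,\lambda)&=\sum_jK_{ij}(p,\lambda)-1=(1-\s)\sum_jW_{ij}(\lambda)p_j+\frac\s2W_{ii}(\lambda)-1.\label{F}
\end{align}
Thus $K_{ij}$ is the solution of
\begin{equation}\label{K}
K_{ij}=(1-\s)p_j+\frac\s2\delta_{ij}+\frac{\s w_{ij}}{2\lambda}K_{ij}.
\end{equation}
Summing over $j$ shows that
\begin{equation}\label{wK}
F_i(p,\lambda)=0\quad\Longrightarrow\quad\sum_jw_{ij}K_{ij}(p,\lambda)=\lambda .
\end{equation}

\begin{lemma}\label{lem-eq}
Let $P$ be an equilibrium with mean fitness $\lambda$.
\begin{enumerate}
\item $P_{ij}=p_iK_{ij}(p,\lambda)$, and $F_i(p,\lambda)=0$ whenever $p_i>0$.
\item If $F_i(p,\lambda)>0$ for some $i$, then $P$ is linearly unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), solve \eqref{T} for $P_{ij}$ and sum over $j$.

In (2) we have $p_i=0$ by (1). So row $i$ of $P$ vanishes, and $DT(P)$ acts on that row by the linear map
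\begin{equation}\label{L}
(L_iv)_j=\frac1\lambda\Big[\Big((1-\s)p_j+\frac\s2\delta_{ij}\Big)\sum_lw_{il}v_l+\frac\s2w_{ij}v_j\Big].
\end{equation}
This is a quotient of $DT(P)$, so its eigenvalues are eigenvalues of $DT(P)$. Since $F_i(p,\cdot)$ tends to $-\s/2$ at infinity, there is $\mu>1$ with $F_i(p,\mu\lambda)=0$. By \eqref{K} and \eqref{wK}, the vector $v_j=K_{ij}(p,\mu\lambda)$ satisfies $L_iv=\mu v$.
\end{proof}

\subsection{A family of viabilities}
Allele $0$ is the resident. Let $S$ be a symmetric $m\times m$ matrix, $b\in\R^m$ and $\e\ge0$. Put $\omega=2/(2-\s)$ and $\alpha_i=\s S_{ii}/2$. For $1\le i,j\le m$, let
\begin{equation}\label{omega}
\omega_{00}=\omega,\qquad\omega_{0i}=\omega_{i0}=\omega+\alpha_i+\e b_i,\qquad
\omega_{ij}=\omega+\alpha_i+\alpha_j-S_{ij}.
\end{equation}
We choose the viabilities
\begin{equation}\label{w}
w_{ij}=\frac2\s\Big(1-\frac1{\omega_{ij}}\Big),\qquad0\le i,j\le m,
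\end{equation}
so that $W_{ij}(1)=\omega_{ij}$. Then $w_{00}=1$, and $w$ tends to the neutral matrix as $(S,\e b)\to0$. We always take $S$ so small that \textbf{(A)} holds with strict inequality at $\e=0$.

Since $(1-\frac\s2)\omega=1$, inserting \eqref{omega} in \eqref{F} gives the exact identities
\begin{align}
F_0(p,1)&=(1-\s)\sum_{j\ge1}(\alpha_j+\e b_j)p_j,\label{F0}\\
F_i(p,1)-F_0(p,1)&=(1-\s)\Big[\e b_ip_0-\sum_{j\ge1}(S_{ij}+\e b_j)p_j\Big],\qquad i\ge1.\label{Fi}
\end{align}
In particular, at $\e=0$ we have $F_i(e_0,1)=0$ for all $i$, where $e_0=(1,0,\dots,0)$. Every rare allele is then at the threshold of invasion.

\subsection{The limit of rare alleles}
We write
\[
p=p(\e y)=\Big(1-\e\sum_jy_j,\ \e y_1,\dots,\e y_m\Big),\qquad P_{ij}=p_ik_{ij},\qquad\sum_jk_{ij}=1 .
\]
It is convenient not to impose the symmetry of $P$, since \eqref{sel} and \eqref{T} make sense without it. With $\varphi_i=\sum_jw_{ij}k_{ij}$ and $\bar w=\sum_ip_i\varphi_i$, they become the map $\Phi_\e:(y,k)\mapsto(y',k')$ given by
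\begin{equation}\label{Phi}
y_i'=y_i\frac{\varphi_i}{\bar w},\qquad
k_{ij}'=(1-\s)p_j(\e y')+\frac\s2\delta_{ij}+\frac{\s w_{ij}}{2\varphi_i}k_{ij}.
\end{equation}
This map is smooth at $\e=0$. Let $k^*$ be the matrix $K(e_0,1)$ evaluated at $\e=0$.

\begin{definition}
The \emph{limit system} associated with $(S,b)$ is
\begin{equation}\label{LV}
\dot y_i=d_iy_iG_i(y),\qquad G_i(y)=b_i-\sum_{j=1}^m\big(S_{ij}+\theta S_{ii}^2S_{jj}\big)y_j,
\end{equation}
where
\[
\theta=\frac{\s(1-\s)(2-\s)^2}8,\qquad d_i=\frac{1-\s}{\tau_i},\qquad
\tau_0=\frac\s{2-\s},\qquad\tau_i=\tau_0+\frac{1-\s}{\tau_0}\alpha_i^2\quad(i\ge1).
\]
An equilibrium $y\ge0$ of \eqref{LV} is \emph{saturated} if $G_i(y)\le0$ for all $i$.
\end{definition}

\begin{proposition}\label{prop-red}
Let $Y\subset\R^m$ be a closed ball. For small $\e$, the map $\Phi_\e$ has a locally invariant, normally attracting graph $k=\kappa(y,\e)=k^*+O(\e)$ over $Y$. The graph contains all fixed points with $y\in Y$ and $k$ in a fixed neighbourhood of $k^*$. On it, $\Phi_\e$ acts by
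\begin{equation}\label{feps}
f_\e(y)_i=y_i\big(1+\e d_iG_i(y)+\e^2r_i(y,\e)\big),
\end{equation}
where the $r_i$ are of class $C^2$ in $y$, $\e$ and, locally, in $(S,b)$.
\end{proposition}

The proof is given in Section \ref{sec-step1}.

\section{Results}\label{sec-results}

The main result is that selection need not lead to an equilibrium.

\begin{theorem}\label{thm-main}
Let $0<\s<1$ and $n\ge4$. Every neighbourhood of the neutral matrix contains a non-empty open set of viability matrices with the following properties.
\begin{enumerate}
\item $T$ has an asymptotically stable invariant closed $C^1$ curve. The curve contains no equilibrium, and four alleles have positive frequency along it.
\item Every equilibrium in $\Delta$ is linearly unstable.
\item For Lebesgue almost every initial state in $\Delta$, the allele frequencies do not converge.
\end{enumerate}
\end{theorem}

\begin{remark}
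For these viabilities, no continuous function on $\Delta$ increases strictly along all non-constant trajectories, as one sees at its maximum on the curve. So no corrected form of mean fitness can restore the classical maximisation principle.
\end{remark}

Uniqueness and global stability of the polymorphism already fail with three alleles.

\begin{theorem}\label{thm-three}
Let $0<\s<1$ and $n=3$. Every neighbourhood of the neutral matrix contains a non-empty open set of viability matrices for which $T$ has all of the following:
\begin{enumerate}
\item a linearly stable fully polymorphic equilibrium,
\item a linearly unstable fully polymorphic equilibrium,
\item a linearly stable equilibrium with only two alleles.
\end{enumerate}
\end{theorem}

With two alleles the classical picture holds, for selection of any strength.

\begin{theorem}\label{thm-two}
Let $0<\s<1$ and $n=2$. For all positive viabilities, every trajectory converges. If $w_{01}>\max(w_{00},w_{11})$ and a polymorphic equilibrium exists, then it attracts every polymorphic state.
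\end{theorem}

\subsection{Heuristics of the proof}
Theorem \ref{thm-main} is proved in four steps.

\begin{enumerate}
\item[\textbf{Step 1.}] \emph{From genotypes to the limit system.} Rare alleles interact in two ways. They meet in heterozygotes, which gives the symmetric matrix $S$. In addition, allele $j$ shifts the mean fitness by an amount proportional to $\alpha_j$. Selfed lineages last several generations, so the sensitivity $\tau_i$ to this shift depends on the allele $i$. This gives the asymmetric term in \eqref{LV}.

\item[\textbf{Step 2.}] \emph{A planar cycle.} We consider a rock--paper--scissors system in which the three types react at different speeds. It is Hamiltonian up to a change of time. Because the speeds differ, a suitable perturbation pushes small orbits outwards and larger ones inwards.

\item[\textbf{Step 3.}] \emph{A cycle in the limit system.} If $S$ has order $\eta$, the asymmetric term has order $\eta^3$. We therefore choose $S$ of rank one up to terms of order $\eta^3$. The leading part only pushes the system onto a triangle. The terms of order $\eta^3$ govern the motion on it, and they can be matched to Step 2.

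\item[\textbf{Step 4.}] \emph{All equilibria.} An equilibrium that cannot be invaded must lie within $O(\e)$ of the resident. It is then described by the limit system, and is therefore unstable.
\end{enumerate}

\section{Proof}\label{sec-proof}

Three small parameters occur. We first fix $\delta$ in Step 2, then $\eta$ in Steps 3 and 4, and finally $\e$.

\subsection{Preliminaries}
An invariant manifold of a local diffeomorphism is \emph{normally attracting} if some iterate contracts its normal bundle uniformly, and more strongly than it contracts any tangent vector. We use the following standard facts.

\begin{theorem}[\cite{Fen,HPS}]\label{thm-inv}
\leavevmode
\begin{enumerate}
\item A compact normally attracting invariant $C^1$ manifold $\Gamma$ without boundary is asymptotically stable. It has a neighbourhood $U$ with the following property: every sufficiently $C^1$-close map has a normally attracting invariant manifold $C^1$-close to $\Gamma$, which contains all invariant subsets of $U$.
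\item Let $\Phi_\e$ be a smooth family of local diffeomorphisms of $\R^m\times\R^l$, and let $Y\subset\R^m$ be compact and convex. Suppose that, for all $y$ near $Y$, the point $(y,k^*)$ is fixed by $\Phi_0$ and has $l$ eigenvalues inside the unit circle. Then for every $r<\infty$ there is a $C^r$ function $\kappa(y,\e)$ with $\kappa(\cdot,0)=k^*$, whose graph over $Y$ is locally invariant for small $\e$. Its normal bundle is contracted at a rate independent of $\e$. It contains all fixed points over $Y$ with $k$ in a fixed neighbourhood of $k^*$, and it is $C^r$ in any further parameters.
\item The analogue of \textup{(2)} holds for vector fields with a manifold of equilibria whose remaining eigenvalues have negative real part.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-basic}
\leavevmode
\begin{enumerate}
\item If $|v_j-1|\le\frac14$ for all $j$, then the map $x\mapsto(v_jx_j/\sum_lv_lx_l)_j$ on probability vectors has derivative of $\ell^1$-norm at most $2$.
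\item $T$ extends to a local diffeomorphism on a neighbourhood of $\Delta$ in its affine hull.
\item If the allele frequencies of a trajectory converge, then the trajectory converges to an equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar v=\sum_lv_lx_l$ and let $x^*$ be the image of $x$. The derivative in a direction $u$ with $\sum_lu_l=0$ has components $\big(v_ju_j-x_j^*\sum_l(v_l-1)u_l\big)/\bar v$. Its norm is at most $\frac43(\frac54+\frac14)\|u\|_1=2\|u\|_1$.

(2) The map $P\mapsto P^*$ is inverted by selection with viabilities $1/w_{ij}$. The map $P^*\mapsto P'$ has a polynomial inverse: $p'$ is the vector of row sums of $P'$, and \eqref{T} can then be solved for $P^*$.

(3) Let $P(t)$ be the trajectory. By \eqref{T} and (1),
\[
\|P(t+1)-P(s+1)\|_1\le2\|p(t+1)-p(s+1)\|_1+\s\|P(t)-P(s)\|_1 .
\]
Taking the upper limit as $s,t\to\infty$ shows that $P(t)$ is a Cauchy sequence.
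\end{proof}

\subsection{Step 1: From genotypes to the limit system}\label{sec-step1}

\begin{proof}[Proof of Proposition \ref{prop-red}]
Let $\e=0$. Since $F_i(e_0,1)=0$, the rows of $k^*$ are probability vectors, and $\varphi_i=1$ at $k^*$ by \eqref{wK}. By \eqref{K}, every point $(y,k^*)$ is fixed by $\Phi_0$. The equation for $k'$ does not involve $y$, and by Lemma \ref{lem-basic}(1) its derivative at $k^*$ has norm at most $\s$ on each row. This derivative is also invertible. Theorem \ref{thm-inv}(2), with $r=4$, gives the graph.

It remains to compute $f_\e$. On the graph, $\varphi_i=1+O(\e)$ for all $i$, so $y'-y=O(\e)$. Hence
\[
\kappa(y',\e)-\kappa(y,\e)=O(\e^2),\qquad p(\e y')-p(\e y)=O(\e^2),\qquad\bar w=\varphi_0+O(\e^2).
\]
Comparing \eqref{Phi} with \eqref{K} gives $\kappa_{ij}=K_{ij}(p,\varphi_i)+O(\e^2)$. Summing over $j$,
\begin{equation}\label{Fphi}
F_i(p,\varphi_i)=O(\e^2),\qquad0\le i\le m .
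\end{equation}
We have $W_{ij}'(1)=\omega_{ij}-\omega_{ij}^2$. Therefore, at $\e=0$,
\[
-\partial_\lambda F_i(e_0,1)=(1-\s)\omega_{0i}^2+\frac\s2\omega_{ii}^2-1=\tau_i .
\]
For $i\ge1$, the last equality uses $\omega_{0i}=\omega+\alpha_i$ and $\omega_{ii}=\omega-\frac{2(1-\s)}\s\alpha_i$, so that the terms linear in $\alpha_i$ cancel. Thus, for bounded $y$ and $\lambda=1+O(\e)$,
\begin{equation}\label{taylor}
F_i(p,\lambda)=F_i(p,1)-\tau_i(\lambda-1)+O(\e^2).
\end{equation}
Moreover $(\tau_i/\tau_0-1)\alpha_j=(1-\s)\tau_0^{-2}\alpha_i^2\alpha_j=\theta S_{ii}^2S_{jj}$. So \eqref{F0} and \eqref{Fi} give
\begin{equation}\label{FG}
F_i(p,1)-\frac{\tau_i}{\tau_0}F_0(p,1)=\e(1-\s)G_i(y)+O(\e^2).
\end{equation}
By \eqref{Fphi}, \eqref{taylor} and \eqref{FG},
\[
\frac{\varphi_i}{\bar w}=1+\frac{F_i(p,1)}{\tau_i}-\frac{F_0(p,1)}{\tau_0}+O(\e^2)=1+\e d_iG_i(y)+O(\e^2).
\]
The left-hand side is of class $C^4$, so Taylor's formula yields \eqref{feps}.
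\end{proof}

The next lemma transfers information from $f_\e$ back to $T$.

\begin{lemma}\label{lem-transfer}
For small $\e>0$ the following hold.
\begin{enumerate}
\item A positive fixed point of $f_\e$ in $Y$ corresponds to a fully polymorphic equilibrium of $T$. The two Jacobians have the same eigenvalues of modulus at least $1$.
\item If \eqref{LV} has a hyperbolic attracting periodic orbit in $(0,\infty)^m$, then $T$ has a normally attracting invariant closed $C^1$ curve in the interior of $\Delta$, which contains no equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
Where all $p_i>0$, the map $(y,k)\mapsto(p_ik_{ij})$ conjugates $\Phi_\e$ to the extension of $T$ to non-symmetric matrices. Let $\Gamma$ be the image of a compact invariant subset of the graph on which $y>0$. On $\Gamma$ we have $\bar w=1+O(\e)$, so the numbers $c_{ij}=\s w_{ij}/(2\bar w)$ lie in $(0,\frac34)$. Furthermore,
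\[
P'_{ij}-P'_{ji}=c_{ij}(P_{ij}-P_{ji}),\qquad P_{ij}'>c_{ij}P_{ij}.
\]
Since $T(\Gamma)=\Gamma$, the first relation forces $\max_\Gamma|P_{ij}-P_{ji}|=0$, and the second forces $\min_\Gamma P_{ij}>0$. So $\Gamma$ lies in the interior of $\Delta$.

At a fixed point, the extension to non-symmetric matrices only adds the eigenvalues $c_{ij}$. The eigenvalues normal to the graph also lie inside the unit circle. This proves (1).

For (2), choose $Y$ to contain the periodic orbit in its interior, and let $N=\lfloor1/\e\rfloor$. By \eqref{feps}, $f_\e$ is an Euler step for \eqref{LV} up to an error $O(\e^2)$ in $C^1$. So near the orbit, $f_\e^N$ converges in $C^1$ to the time-one map of \eqref{LV}. By Theorem \ref{thm-inv}(1), $f_\e^N$ has a nearby normally attracting invariant closed curve $\gamma$. The curve $f_\e(\gamma)$ is also nearby and invariant under $f_\e^N$, hence it equals $\gamma$. There is no fixed point on $\gamma$, because the vector field \eqref{LV} does not vanish near the orbit.

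Finally, $Df_\e=I+O(\e)$, whereas the directions normal to the graph contract at a rate independent of $\e$. So the lift of $\gamma$ is normally attracting for $\Phi_\e$. It remains so for the restriction to the invariant space of symmetric matrices.
\end{proof}

\subsection{Step 2: A planar cycle}
Let $s=(1,2,3)$, and let $\Sigma$ be the triangle of probability vectors in $\R^3$. For a $3\times3$ matrix $B$, consider the system on $\Sigma$
\begin{equation}\label{planar}
\dot z_i=s_iz_i\Big((Bz)_i-\sum_j\pi_j(Bz)_j\Big),\qquad\pi_j=\frac{s_jz_j}{\sum_ls_lz_l}.
\end{equation}
We write $\cyc B=\sum_i(B_{i,i+1}-B_{i+1,i})$, with indices modulo $3$.

\begin{proposition}\label{prop-planar}
There is a matrix $B$ with $\cyc B>0$ such that:
\begin{enumerate}
\item \eqref{planar} has a hyperbolic attracting periodic orbit in the interior of $\Sigma$;
\item \eqref{planar} has an interior equilibrium $z^*$ whose two eigenvalues have positive real part;
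\item $z^*$ is the only $z\in\Sigma$ such that $(Bz)_i=\max_j(Bz)_j$ whenever $z_i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\{\xi\in\R^3:\sum_i\xi_i=0\}$, and let $\Pi$ be the orthogonal projection onto $E$. We take
\[
B=(J+\delta M)\diag(s),\qquad J=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
Here $M$ is a symmetric matrix with $M\one=0$, to be chosen, and $\delta>0$ is small. Then $\cyc B=12+O(\delta)>0$.

\emph{Hamiltonian form.} For $\xi\in E$, define $H(\xi)$ by $\sum_ie^{s_i(\xi_i-H)}=1$. The formula $z_i=e^{s_i(\xi_i-H(\xi))}$ gives a diffeomorphism from $E$ onto the interior of $\Sigma$. Implicit differentiation yields
\[
\nabla H=\pi-\tfrac13\one,\qquad D^2H[v,v]=\sum_i\pi_is_i(v_i-\pi\cdot v)^2 .
\]
So $H$ is strictly convex on $E$. It is proper, since $H\ge\max_i\xi_i$. Its minimum $h_0$ is attained where $\pi=\frac13\one$, and we call this point $z^*$. The Hessian there is
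\[
Q=\tfrac13\Pi\diag(s)\Pi=\tfrac13(2\Pi+M_0),\qquad M_0=\Pi\diag(-1,0,1)\Pi .
\]
In these coordinates \eqref{planar} reads $\dot\xi=Bz$. After division by the positive function $\sum_ls_lz_l$, it becomes
\begin{equation}\label{ham}
\dot\xi=(J+\delta M)\nabla H(\xi).
\end{equation}
For $\delta=0$, the non-constant orbits are the strictly convex closed curves $\{H=h\}$, $h>h_0$. Let $\langle\cdot\rangle_h$ be the time average along such a curve, and set
\[
q(h)=\frac{\langle\nabla H\cdot M_0\nabla H\rangle_h}{\langle|\nabla H|^2\rangle_h}
=\frac{\big\langle(\pi_3-\frac13)^2-(\pi_1-\frac13)^2\big\rangle_h}{\big\langle\sum_i(\pi_i-\frac13)^2\big\rangle_h}.
\]

\emph{Small orbits.} For the linearised flow at $z^*$, the time average of $\nabla H\otimes\nabla H$ is a multiple of $Q$. Since $\tr M_0=0$ and $\tr M_0^2=\frac23$,
\begin{equation}\label{q0}
\lim_{h\downarrow h_0}q(h)=\frac{\tr(M_0Q)}{\tr Q}=\frac16 .
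\end{equation}

\emph{Large orbits.} We claim that $\langle\pi_1\pi_2\rangle_h\to0$ as $h\to\infty$. Fix $0<a<1$, and consider the part of $\{H=h\}$ where $\pi_1\pi_2\ge a$. There $z_1,z_2\ge a/3$, so $\xi_1,\xi_2\in[h-C,h]$ with $C=\log(3/a)$. Then $\xi_3\le-2h+2C$, so $\pi_3\le\frac16$ for large $h$. On this part of the curve we therefore have
\[
|\xi_1-\xi_2|\le C,\qquad\frac{d}{dt}(\xi_1-\xi_2)=1-3\pi_3\ge\frac12 .
\]
By strict convexity, $\xi_1-\xi_2$ takes each value at most twice per period. So the time spent in this part is at most $8C$ per period. The period tends to infinity, because the speed is bounded and the length of the curve diverges. Hence $\limsup\langle\pi_1\pi_2\rangle_h\le a$, which proves the claim.

The same argument applies to the other two products. Also $\langle\pi_i\rangle_h=\frac13$, because $J\langle\nabla H\rangle_h=\langle\dot\xi\rangle_h=0$ and $J$ is invertible on $E$. Since $\sum_j\pi_j=1$, it follows that $\langle\pi_i^2\rangle_h\to\frac13$. So $\langle(\pi_i-\frac13)^2\rangle_h\to\frac29$ for each $i$, and
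\begin{equation}\label{qinf}
\lim_{h\to\infty}q(h)=0 .
\end{equation}

\emph{Choice of $M$.} By \eqref{q0}, \eqref{qinf} and the mean value theorem, there is $h_1$ with $q(h_1)<\frac16$ and $q'(h_1)<0$. Put $M=M_0-q(h_1)\Pi$. Along \eqref{ham} we have $\dot H=\delta\,\nabla H\cdot M\nabla H$. So near $h_1$, the return map to a transversal parametrised by $H$ is
\[
h\longmapsto h+\delta\,\big(q(h)-q(h_1)\big)\oint_{H=h}|\nabla H|^2dt+O(\delta^2),
\]
with the error in $C^1$. The coefficient of $\delta$ has a simple zero at $h_1$, with negative derivative. The implicit function theorem gives (1) for small $\delta>0$.

The linearisation of \eqref{ham} at $z^*$ is $(J+\delta M)Q$ on $E$. Its determinant is positive for small $\delta$, and its trace is $\delta(\frac16-q(h_1))\tr Q>0$. This gives (2).

For (3), first let $z$ be an interior point with the stated property. Then $Bz$ is a multiple of $\one$ and lies in $E$, so $Bz=0$. As $J+\delta M$ is invertible on $E$, this gives $z=z^*$. A boundary point satisfies $z_{i+1}>0=z_{i+2}$ for some $i$. There
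\[
(Bz)_i-(Bz)_{i+1}=s_iz_i+s_{i+1}z_{i+1}+O(\delta)>0,
\]
so the property fails.
\end{proof}

Multiplying $B$ by a positive constant only changes the unit of time. Since $\theta>0$, we may fix $B$ so that
\begin{equation}\label{cycB}
\cyc B=12\,\theta .
\end{equation}

\subsection{Step 3: A cycle in the limit system}
We have $\cyc(s_i^3s_j)=-6-30+24=-12$. By \eqref{cycB}, the matrix $(B_{ij}+\theta s_i^3s_j)$ lies in the kernel of $\cyc$. Its antisymmetric part is therefore of the form $(u_i-u_j)$. Its symmetric part can be written as $(v_i+v_j-R_{ij})$, with $R$ symmetric and $R_{ii}=0$. With $\beta=v+u$ and $\gamma=v-u$, we obtain
\begin{equation}\label{decomp}
B_{ij}=\beta_i+\gamma_j-R_{ij}-\theta s_i^3s_j .
\end{equation}
We take $m=3$ and, for small $\eta>0$,
\begin{equation}\label{Sb}
S_{ij}=\eta s_is_j(1+\eta^2R_{ij}),\qquad b_i=s_i(1+\eta^2\beta_i).
\end{equation}

\begin{proposition}\label{prop-LV}
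For small $\eta>0$, the limit system with parameters \eqref{Sb} has a hyperbolic attracting periodic orbit in $(0,\infty)^3$. It has exactly one saturated equilibrium $y^*$. This equilibrium is positive and has two eigenvalues with positive real part.
\end{proposition}

\begin{proof}
In the variables $z_i=\eta s_iy_i$, the system \eqref{LV} becomes
\begin{equation}\label{zsys}
\dot z_i=d_is_iz_i\Big(1-\sum_jz_j+\eta^2g_i(z)\Big),\qquad
g_i(z)=\beta_i-\sum_j(R_{ij}+\theta s_i^3s_j)z_j .
\end{equation}
Here $d_i=d_0+O(\eta^2)$ is a smooth function of $\eta^2$. By \eqref{decomp},
\begin{equation}\label{gB}
g_i(z)=(Bz)_i-\gamma\cdot z\qquad\text{for }z\in\Sigma .
\end{equation}
At $\eta=0$, the plane $\sum_jz_j=1$ consists of equilibria. Their remaining eigenvalue is $-d_0\sum_js_jz_j$, which is negative near $\Sigma$. Theorem \ref{thm-inv}(3) gives a normally attracting invariant surface $\sum_jz_j=1+\eta^2\nu(z)+O(\eta^4)$. On it,
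\[
\dot z_i=\eta^2d_0s_iz_i\big(g_i(z)-\nu(z)\big)+O(\eta^4),
\]
with the error in $C^1$. Invariance gives $\sum_i\dot z_i=O(\eta^4)$, so $\nu=\sum_j\pi_jg_j$. By \eqref{gB}, the vector field on the surface, divided by $\eta^2d_0$, converges in $C^1$ to \eqref{planar}. Hence the hyperbolic periodic orbit and the repelling equilibrium of Proposition \ref{prop-planar} persist. Let $y^*$ be the resulting positive equilibrium.

Now let $z$ be a saturated equilibrium of \eqref{zsys}. It is not $0$, because $b_i>0$. So one of the brackets in \eqref{zsys} vanishes, which gives $\sum_jz_j=1+O(\eta^2)$. Moreover $g_i(z)=\max_jg_j(z)$ whenever $z_i>0$. By \eqref{gB} and Proposition \ref{prop-planar}(3), saturated equilibria can only accumulate at $z^*$ as $\eta\to0$.

For small $\eta$ they are therefore all positive, and they solve the linear system $G=0$. Two distinct ones would span a line of solutions. This line would meet the boundary of the orthant in a saturated equilibrium that is not positive, which is impossible.
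\end{proof}

\subsection{Step 4: All equilibria}

\begin{proposition}\label{prop-unstable}
Let $n=4$, and let $w$ be given by \eqref{omega}, \eqref{w} and \eqref{Sb}. If $\eta$ is small, and then $\e>0$ is small, every equilibrium of $T$ is linearly unstable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-eq}, it suffices to consider equilibria for which
\begin{equation}\label{sat}
F_i(p,\lambda)\le0\quad\text{and}\quad p_iF_i(p,\lambda)=0\qquad\text{for all }i,
\end{equation}
where $\lambda$ is the mean fitness. We first show that $x=1-p_0$ is small. Assume $\e\le\eta$, and let $C$ denote constants independent of $\eta$ and $\e$.

We have $w_{00}=1$, $|w_{ij}-1|\le C\eta$ and $1-P_{00}\le2x$. Hence $|\lambda-1|\le C\eta x$. The function $F_i-F_0$ is smooth in $(w,p,\lambda)$ and vanishes identically when $w$ is the neutral matrix. Hence $|\partial_\lambda(F_i-F_0)|\le C\eta$. Since $S_{ij}\ge\eta/2$, identity \eqref{Fi} gives
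\[
F_i(p,\lambda)-F_0(p,\lambda)\le C\e-\tfrac12(1-\s)\eta x+C\eta^2x,\qquad i\ge1 .
\]
If $x>0$, choose $i\ge1$ with $p_i>0$. The left-hand side is then non-negative by \eqref{sat}. For small $\eta$ we conclude that $x\le C\e/\eta$.

Now fix such an $\eta$, small enough for Proposition \ref{prop-LV}, and let $\e\to0$. The numbers $y_i=p_i/\e$ stay bounded, and $\lambda=1+O(\e)$. Since $p_0>0$, we have $F_0(p,\lambda)=0$. So \eqref{taylor} and \eqref{FG} give
\[
F_i(p,\lambda)=\e(1-\s)G_i(y)+O(\e^2),\qquad i\ge1 .
\]
By \eqref{sat}, every limit point of $y$ is a saturated equilibrium of \eqref{LV}. Thus $y\to y^*$, uniformly over all equilibria that satisfy \eqref{sat}. Also $k=K(p,\lambda)\to k^*$.

By Proposition \ref{prop-red}, $y$ is then a positive fixed point of $f_\e$. The matrix $(Df_\e(y)-I)/\e$ converges to the Jacobian of \eqref{LV} at $y^*$. So $Df_\e(y)$ has an eigenvalue with real part greater than $1$, and Lemma \ref{lem-transfer}(1) applies.
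\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n=4$, and take $w$ as in Proposition \ref{prop-unstable}. It is as close to the neutral matrix as we wish, and (2) holds. Proposition \ref{prop-LV} and Lemma \ref{lem-transfer}(2) give (1), with a normally attracting curve.

For $n>4$, give the same viability $v$ to every genotype that contains one of the additional alleles. We choose $v$ close to $1$, independent of $\e$, and strictly below all viabilities of the four-allele model at $\e=0$. The four-allele face of $\Delta$ is invariant. Along it, $DT$ acts on the row of an additional allele as in \eqref{L}, with $p'$ and $\bar w$ in place of $p$ and $\lambda$. This is a non-negative matrix with column sums $v/\bar w$, and these are less than $1$ uniformly in small $\e$. So the curve is still normally attracting.

The equilibria in that face are still linearly unstable. At any other equilibrium an additional allele is present, so $\lambda=v$. Then no allele $i\le3$ is present, since otherwise $P_{ii}>0$ and $\lambda>v$. Hence
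\[
F_0(p,v)=(1-\s)\omega+\frac\s2W_{00}(v)-1>0,
\]
because $w_{00}>v$ implies $W_{00}(v)>\omega$. By Lemma \ref{lem-eq}(2), this equilibrium is linearly unstable as well.

So for every $n\ge4$ we have one matrix with properties (1) and (2). Property (1) persists under small changes of $w$, by Theorem \ref{thm-inv}(1). So does (2), because $\Delta$ is compact and a limit of equilibria with spectral radius at most $1$ is again such an equilibrium.

Finally, (2) implies (3). By the centre-stable manifold theorem \cite[Theorem III.7]{Shu}, a linearly unstable fixed point of a local diffeomorphism has a neighbourhood $U$ such that the points whose forward orbit stays in $U$ lie in a $C^1$ manifold of positive codimension. Cover the compact set of equilibria by finitely many such open neighbourhoods. Every convergent trajectory eventually enters one of the corresponding manifolds. By Lemma \ref{lem-basic}(2), the union of their iterated preimages is a null set. Lemma \ref{lem-basic}(3) completes the proof.
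\end{proof}

\subsection{Three alleles}

\begin{proof}[Proof of Theorem \ref{thm-three}]
We start from a limit system with a segment of equilibria, and show that the exact model cannot preserve this segment.

\emph{A degenerate limit system.} Take $m=2$, $S_{11}=\eta$ and $S_{22}=4\eta$, with $\eta$ small and fixed. Let $A_{ij}=S_{ij}+\theta S_{ii}^2S_{jj}$. The equation $\det A=0$ has a solution $S_{12}=2\eta+O(\eta^3)$. For this solution put $c_j=A_{1j}$, $b_1=1$ and $b_2=A_{21}/A_{11}$. Then
\[
G_i(y)=b_i(1-c_1y_1-c_2y_2),\qquad i=1,2 .
\]
We now let $a=(b_2,S_{12})$ vary near this value $a^*$, keeping the numbers $c_j$ fixed. Write \eqref{feps} as $f_\e(y)_i=y_i(1+\e d_ib_i\hat G_i)$. The functions $\hat G_i(y,a,\e)$ are of class $C^2$ and equal $G_i/b_i$ at $\e=0$. We use the coordinates
\[
y=\rho\,\Big(\frac{1-u}{c_1},\frac u{c_2}\Big),\qquad0\le u\le1 .
\]
At $(a,\e)=(a^*,0)$, both $\hat G_i$ equal $1-\rho$. So the equation $(1-u)\hat G_1+u\hat G_2=0$ defines a curve $\rho=\rho(u,a,\e)$ near $\rho=1$. Let $g(u)=g(u,a,\e)$ be the value of $\hat G_2-\hat G_1$ on this curve. Every zero of $g$ in $(0,1)$ gives a positive fixed point of $f_\e$.

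At $(a^*,0)$ we have $g\equiv0$ and
\[
\partial_{b_2}g=\frac1{b_2}>0,\qquad\partial_{S_{12}}g=y_2-\frac{y_1}{b_2}.
\]
The second derivative is negative at $u=0$ and positive at $u=1$. So $a\mapsto(g(0),g(1))$ is a local diffeomorphism, and for small $\e>0$ there is $a=a^*+O(\e)$ with $g(0)=g(1)=0$.

\emph{The function $g$ does not vanish identically.} Suppose that it does. By Lemma \ref{lem-transfer}(1), we get a curve of fully polymorphic equilibria. By \eqref{F0} and \eqref{taylor}, their mean fitness is
\[
\lambda(u)=1+\e\,\frac{1-\s}{\tau_0}\,\alpha\cdot y+O(\e^2).
\]
At the two ends, $\alpha\cdot y$ is close to $\s/2$ and to $\s$. So $\lambda(u)$ covers an interval. By Lemma \ref{lem-eq}(1), the $3\times3$ matrix
\[
\mathcal F_{ij}(\lambda)=(1-\s)W_{ij}(\lambda)+\frac\s2W_{ii}(\lambda)-1
\]
is singular on this interval, since $\mathcal F(\lambda)p=0$. Thus the rational function $\det\mathcal F$ vanishes identically.

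On the other hand, up to errors $O(\eta^3+\e)$,
\[
\omega_{02}-\omega=2\s\eta,\qquad\omega_{01}-\omega=\tfrac12\s\eta,\qquad\omega_{12}-\omega=\big(\tfrac52\s-2\big)\eta,
\]
while $\omega_{ii}\le\omega$ for all $i$. So $w_{02}$ is strictly larger than all other viabilities. At $\lambda_0=\s w_{02}/2$, the entries $\mathcal F_{02}$ and $\mathcal F_{20}$ have simple poles, and all other entries are regular. The entry $\mathcal F_{11}=(1-\frac\s2)W_{11}-1$ vanishes only at $\lambda=w_{11}$, and $\lambda_0<\frac58<w_{11}$. Hence $\det\mathcal F$ has a double pole at $\lambda_0$, a contradiction.

\emph{Two fully polymorphic equilibria.} Choose $u_0$ with $g(u_0)\ne0$. Since $\partial_{b_2}g>0$, a small change of $b_2$ gives both $g(0)$ and $g(1)$ the sign opposite to that of $g(u_0)$. By Sard's theorem we can also arrange that all zeros of $g$ are simple. Then $g$ has a zero with $g'<0$ and a zero with $g'>0$.

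At such a zero, $Df_\e=I+\e D$ with $D=\diag(d_ib_iy_i)\,\partial_y\hat G$. Uniformly in $u$, the matrix $D$ is close to a matrix of rank one with negative trace. So its eigenvalues are real and one of them is negative. In the positively oriented coordinates $(\rho,u)$, the Jacobian determinant of $\hat G$ at the zero is
\[
g'(u)\,\partial_\rho\big((1-u)\hat G_1+u\hat G_2\big),
\]
and the second factor is close to $-1$. Hence the other eigenvalue of $D$ has the sign of $g'(u)$. Lemma \ref{lem-transfer}(1) gives (1) and (2).

\emph{A stable boundary equilibrium.} The two ends of the curve are fixed points of $f_\e$. We have $\hat G_2=g(0)$ at $u=0$, and $\hat G_1=-g(1)$ at $u=1$. One of these numbers is negative. Say it is the first, the other case being analogous. The Jacobian of $f_\e$ at $u=0$ is triangular, with both eigenvalues in $(0,1)$. The corresponding fixed point of $\Phi_\e$ is therefore linearly stable. It satisfies
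\[
k_{ij}=K_{ij}(p,\varphi_i),\qquad\varphi_2<\varphi_0=\varphi_1=\bar w,
\]
and it defines an equilibrium $P\in\Delta$ with alleles $0$ and $1$.

The map $(y_1,k)\mapsto P$ is a submersion onto the matrices whose row $2$ vanishes, and it intertwines $\Phi_\e$ and $T$. So $P$ is linearly stable within its face. The remaining eigenvalues are those of the positive matrix $L_2$ in \eqref{L}. This matrix has the positive eigenvector $(k_{2j})_j$, with eigenvalue $\varphi_2/\bar w<1$. The Perron--Frobenius theorem gives (3).

All three equilibria are hyperbolic, so they persist on an open set of viabilities.
\end{proof}

\subsection{Two alleles}
In suitable coordinates, $T$ is a planar competitive map. We can then use the monotonicity argument of de Mottoni and Schiaffino \cite{dMS}.

\begin{proof}[Proof of Theorem \ref{thm-two}]
The monomorphic states are fixed. Along any other trajectory, $P_{01}>0$ from the first generation on. Put
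\[
X=\frac{p_0}{P_{01}},\quad Y=\frac{p_1}{P_{01}},\quad U=w_{00}(X-1)+w_{01},\quad V=w_{11}(Y-1)+w_{01}.
\]
Then $p_0'=U/(U+V)$ and $P_{01}^*=w_{01}/(U+V)$, so \eqref{T} gives
\begin{equation}\label{XY}
\frac1{X'}=\frac{(1-\s)V}{U+V}+\frac{\s w_{01}}{2U},\qquad
\frac1{Y'}=\frac{(1-\s)U}{U+V}+\frac{\s w_{01}}{2V}.
\end{equation}
Thus $X'$ is increasing in $X$ and decreasing in $Y$, and the reverse holds for $Y'$.

Consider the increments of $(X,Y)$ along the trajectory. If at some time one is non-negative and the other non-positive, this sign pattern persists for ever. Otherwise, at each time both increments have the same strict sign. Suppose that both are positive. Then $U$ and $V$ increase, and one of the ratios $V/(U+V)$ and $U/(U+V)$ does not increase. By \eqref{XY}, one of the next increments is positive, and hence both are. The case of negative increments is symmetric.

So $X$ and $Y$ are eventually monotone and have limits in $[1,\infty]$. At most one limit is infinite, because $1/X'+1/Y'\ge1-\s$. Therefore $p_0=X/(X+Y)$ and $P_{01}=1/(X+Y)$ converge, and they determine $P$.

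For the second statement, note that $T$ acts on $(u,v,z)=(p_0,p_1,P_{01})$ as the normalisation of the homogeneous map
\begin{gather*}
u'=w_{00}u+(w_{01}-w_{00})z,\qquad v'=w_{11}v+(w_{01}-w_{11})z,\\
z'=(1-\s)\frac{u'v'}{u'+v'}+\frac\s2w_{01}z .
\end{gather*}
If $w_{01}>\max(w_{00},w_{11})$, this map preserves the coordinatewise order. A polymorphic equilibrium is a positive eigenvector $x^*$, with some eigenvalue $\lambda$. The $t$-th iterate of any positive vector therefore lies between $c\lambda^tx^*$ and $C\lambda^tx^*$, for constants $0<c<C$. So the limit of the trajectory is polymorphic. By \cite{RL}, there is at most one polymorphic equilibrium.
\end{proof}

\section{Discussion}\label{sec-disc}

\noindent\textbf{The number of alleles.} For every $0<\s<1$, a stable full polymorphism need not be globally attracting once there are three alleles, and convergence can fail once there are four. We have not decided whether every trajectory converges with exactly three alleles. So the least number of alleles that permits non-convergence is three or four.

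\medskip
\noindent\textbf{Weak selection.} Theorem \ref{thm-main} is consistent with the usefulness of the approximation \eqref{wright}. Our viabilities lie in thin regions where the first-order gradient flow is close to having a continuum of equilibria. What the theorem shows is that no bound on the strength of selection alone can guarantee convergence.

\medskip
\noindent\textbf{The size of the cycles.} In our examples the three cycling alleles are rare and the oscillation is slow. The proof gives no explicit values for $\delta$, $\eta$ and $\e$. We do not know how large the set of cycling viabilities is under strong selection, nor whether more alleles can produce chaos.

\end{document}
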